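\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}
\numberwithin{equation}{section}

\def\CSM{c_{\rm SM}}
\def\SSM{s_{\rm SM}}
\def\Gr{\operatorname{Gr}}
\def\LG{\operatorname{LG}}
\def\OG{\operatorname{OG}}
\def\Fl{\operatorname{Fl}}
\def\id{\operatorname{id}}
\def\supp{\operatorname{supp}}
\def\Sym{\operatorname{Sym}}
\def\Wa{\widetilde{W}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\oPi{\mathring{\Pi}}

\begin{document}

\title[Stable positivity of Chern classes]{Stable Positivity of Chern Classes of Open Projected Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

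\begin{abstract}
Kumar conjectured that the Chern--Schwartz--MacPherson class of an open Richardson variety is a nonnegative combination of Schubert classes. We prove a stable form of this conjecture. On an ordinary, Lagrangian or maximal orthogonal Grassmannian of rank $r$, the class of every open projected Richardson variety is Schubert positive in all degrees up to a constant multiple of $r^{1/5}$. In this range we determine which coefficients are nonzero, and give an asymptotic formula for each of them. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex simple group of adjoint type, with opposite Borel subgroups $B$ and $B^-$ and Weyl group $W$. To $u\leq w$ in $W$ one attaches the \emph{open Richardson variety} $\mathring{R}_{u,w}=(BwB/B)\cap(B^-uB/B)$. Its Chern--Schwartz--MacPherson (CSM) class \cite{MacPherson} can be expanded in the classes of the Schubert varieties $X_v=\overline{BvB/B}$:
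$$\CSM(\mathring{R}_{u,w})=\sum_{v\in W}c_{u,w}^v\,[X_v]\in H_*(G/B).$$
The coefficients with $\ell(v)=\ell(w)-\ell(u)$ are the Schubert structure constants, which are nonnegative by transversality. No such argument is known for the other coefficients.

\begin{Conj}[{Kumar \cite[Conjecture B]{Kumar}}]\label{conj}
We have $c_{u,w}^v\geq0$ for all $u,w,v\in W$.
\end{Conj}

According to \cite{Kumar}, a similar conjecture was made by Xiong, and Conjecture \ref{conj} was checked by computer for $\mathrm{SL}_5$ and in rank two. The analogous statement for Schubert cells is a theorem of Huh \cite{Huh} for Grassmannians, and of Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} in general. One consequence of Conjecture \ref{conj}, the sign of the Euler characteristic of a generic triple intersection of Schubert cells, was established by Sch\"urmann, Simpson and Wang \cite{SSW}. In type $A$, Fan, Guo and Xiong \cite{FGX} proved the weaker property of monomial positivity, and their Pieri rule covers the Grassmannian permutations $v$ of hook shape. A few more shapes are accessible through the Fomin--Kirillov algebra \cite{Lee18,MPP}. However, Lee \cite{Lee26} has recently disproved the nonnegativity conjecture in that algebra.

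Let $P\supset B$ be a parabolic subgroup, and let $W^P$ be the set of shortest representatives of $W/W_P$. The coefficients $c_{u,w}^v$ with $v\in W^P$ are the Schubert coefficients of the CSM classes of the \emph{open projected Richardson varieties} $\oPi\subset X=G/P$ of \cite{KLS-Proj}. For a Grassmannian, these are the open positroid varieties of \cite{KLS-Posi}. In this paper, $X$ is one of the following cominuscule spaces.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
X & \text{rank } r & Q\\\hline
\Gr(k,n) & \min(k,n-k) & (k-1)\sigma_2+(n-k-1)\sigma_{1,1}\\
\LG(n,2n) & n & \frac n2\,h^2\\
\OG(n,2n) & \lfloor n/2\rfloor & 2(n-3)\,h^2
\end{array}$$
Here $h$ is the Schubert divisor class, and $\sigma_\lambda$ is the Schur polynomial in the Chern roots of the dual tautological bundle. For $\varphi\in H^*(X)$, we write $\varphi_d$ for its component in $H^{2d}(X)$, called the component of \emph{degree} $d$. We write $\varphi\leq\psi$ if $\psi-\varphi$ has nonnegative Schubert coefficients.

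Our main result compares the CSM class of $\oPi$ with the fundamental class of its closure $\Pi$, one Schubert coefficient at a time.

\begin{Th}[Theorem \ref{thm:main}]\label{thm:A}
Let $N\geq1$ be an integer such that $\varepsilon:=10^{15}N^5/r\leq\frac12$. Let $\oPi\subset X$ be an open projected Richardson variety of codimension $\ell$. Then, for all $j\geq0$ with $\ell+2j\leq N$,
$$(1-\varepsilon)\,[\Pi]\,\frac{Q^j}{j!}\ \leq\ \CSM(\oPi)_{\ell+2j}\ \leq\ (1+\varepsilon)\,[\Pi]\,\frac{Q^j}{j!}.$$
\end{Th}

The components of degree $\ell+2j+1$ vanish by \cite[Theorem A]{Kumar}. This gives the following cases of the conjecture.

\begin{Th}[Corollary \ref{coro:Kumar}]\label{thm:B}
Assume that $r\geq2\cdot10^{15}N^5$. Then $c_{u,w}^v\geq0$ for all $u,w\in W$ and all $v\in W^P$ with $\ell(v)\geq\dim X-N$.
\end{Th}

Thus, in any fixed codimension, Conjecture \ref{conj} holds on all cominuscule spaces of sufficiently large rank. There is no restriction on $u$ and $w$, nor on the shape of $v$. We stress that this falls short of the whole conjecture. We prove nothing for $v\notin W^P$, or in degrees large compared with $r^{1/5}$. The constant has not been optimized, and the result should be read as an asymptotic one.

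Let us outline the proof. The CSM class is the product of $c(TX)$ and the Segre--MacPherson (SM) class. The main terms of these two factors cancel, since the boundary of the dense stratum is anticanonical. The class $Q$ is the first term that survives, and it is positive of size $r$. To control the remaining terms, we use the theorem of Fan, Guo, Su and Xiong \cite{FGSX} that the SM classes of the strata are pulled back from the affine flag variety. There we establish a locality property along the affine Dynkin diagram, in the manner of a cluster expansion \cite{Ruelle}. It leads to a recursion whose error terms are bounded independently of $r$. Estimates on Bott--Samelson varieties make these bounds polynomial in $N$ for each unit of degree.

The sections are arranged as follows. Section \ref{sec:pre} fixes the notation and states the results that we quote. Section \ref{sec:affine} contains the estimates on the affine flag variety, and Section \ref{sec:rec} the recursion. The dense stratum is treated in Section \ref{sec:dense}. We prove Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:proof}.

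\section{Preliminaries}\label{sec:pre}

\subsection{Chern classes and Schubert positivity}
Homology and cohomology have real coefficients, and are identified on a smooth projective variety. We refer to \cite{MacPherson} for the class $\CSM(U)\in H_*(Y)$ of a constructible subset $U$ of a projective variety $Y$. It is additive in $U$, and multiplicative for products \cite{Kw}. When $Y$ is smooth, the SM class of $U$ is $\SSM(U)=\CSM(U)/c(TY)$.

Suppose that $Z$ is smooth and projective, that $D\subset Z$ is a simple normal crossing divisor, and that $\phi\colon Z\to Y$ maps $Z\setminus D$ isomorphically onto $U$. By \cite{Aluffi,GP},
\begin{equation}\label{eq:log}
\CSM(U)=\phi_*\big(c(T_Z(-\log D))\cap[Z]\big).
\end{equation}

For a cohomology class $\varphi$ on a flag variety, let $|\varphi|$ be obtained by taking the absolute value of each Schubert coefficient. As the structure constants are nonnegative, $|\varphi\psi|\leq|\varphi||\psi|$. We shall also use the following consequence of Kleiman's theorem \cite{Kleiman}. Let $\phi$ be a morphism from a projective variety $Z$ to a flag variety, $\sigma$ a Schubert class, and $L_1,\ldots,L_t$ globally generated line bundles on $Z$. Then
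\begin{equation}\label{eq:Kleiman}
\int_Z\phi^*\sigma\cdot c_1(L_1)\cdots c_1(L_t)\geq0.
\end{equation}

\subsection{Open projected Richardson varieties}
From now on, $X=G/P$ is one of the spaces in the introduction, $r\geq6$, and $N$ is an integer with $1\leq N\leq r$. For $\Gr(k,n)$ we assume $k\leq n-k$. This is harmless, since the diagram automorphism gives an isomorphism $\Gr(k,n)\cong\Gr(n-k,n)$ that preserves the strata and exchanges $\sigma_2$ with $\sigma_{1,1}$. In all three cases,
\begin{equation}\label{eq:Qh}
\tfrac r2\,h^2\leq Q\leq2n\,h^2.
\end{equation}

Let $\pi\colon G/B\to X$ be the projection. For $u\leq w$ with $w\in W^P$, it maps $\mathring{R}_{u,w}$ isomorphically onto its image $\oPi_{u,w}$, and these images stratify $X$ \cite{KLS-Proj}. Kumar \cite[Theorem A]{Kumar} proved that $c_{u,w}^v=0$ unless $\ell(w)-\ell(u)-\ell(v)$ is even. Pushing forward along $\pi$, we obtain the following.

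\begin{Lemma}\label{lem:parity}
If the stratum $\oPi$ has codimension $\ell$, then $\CSM(\oPi)_d=0$ unless $d-\ell$ is even and nonnegative.
\end{Lemma}

\subsection{The affine flag variety}
Let $I$ be the set of nodes of the affine Dynkin diagram of $G$, which has type $A_{n-1}^{(1)}$, $C_n^{(1)}$ or $D_n^{(1)}$. Note that $N<|I|\leq n+1$. Each node has at most three neighbors, and a ball of radius $t\geq1$ has at most $2t+3\leq5t$ nodes. Let $\Wa$ be the Coxeter group with generators $s_i$ for $i\in I$. The \emph{support} $\supp(g)\subset I$ of $g\in\Wa$ is the set of letters in a reduced word of $g$.

Let $\cF$ be the neutral component of the affine flag variety $\Fl_G$, see \cite{KumarBook}. It has Schubert cells $\mathring{Y}_g$ of dimension $\ell(g)$, with closures $Y_g$, for $g\in\Wa$. Both the classes $[Y_g]$ and the classes $c_g:=\CSM(\mathring{Y}_g)$ form bases of $H_*(\cF)$. We define $\xi^f,\zeta^f\in\cH:=\prod_dH^{2d}(\cF)$ by
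$$\langle\xi^f,[Y_g]\rangle=\delta_{f,g},\qquad\langle\zeta^f,c_g\rangle=\delta_{f,g}.$$
Then $\zeta^f$ equals $\xi^f$ plus terms of higher degree. Put
$$\zeta=\zeta^{\id},\qquad\omega_i=\xi^{s_i},\qquad\rho_J=\sum_{i\in J}\omega_i\quad(J\subset I),\qquad\rho=\rho_I.$$

For $J\subsetneq I$, the cells $\mathring{Y}_g$ with $\supp(g)\subset J$ make up a finite-dimensional full flag variety $\cF_J$, whose simple factors are of classical type. The class $\omega_i$ restricts to zero on $\cF_J$ if $i\notin J$. Every $g$ with $\ell(g)\leq N$ has proper support. Hence, in degrees at most $N$, the Schubert coefficients of a class in $\cH$ can be computed on the varieties $\cF_J$. In these degrees we use the notation $\leq$ and $|\cdot|$ for the basis $\xi^g$ as well.

\begin{Th}[{\cite[Theorem 6.1 and Example 6.4]{FGSX}}]\label{thm:FGSX}
The strata of $X$ can be labeled as $\oPi_f$, with $f$ in a subset of $\Wa$, so that $\oPi_f$ has codimension $\ell(f)$ and the following holds. Put $\oPi_f=\varnothing$ for the other $f\in\Wa$. There is a continuous map $X\to\cF$ whose pullback $q\colon\cH\to H^*(X)$ satisfies
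$$q(\zeta^f)=\SSM(\oPi_f)\qquad\text{for all }f\in\Wa.$$
\end{Th}

\begin{Rmk}\label{rmk:translate}
Let us match this with the statement in \cite{FGSX}. Let $\lambda$ be the minuscule coweight attached to $P$, and $K\subset G$ a maximal compact subgroup with maximal torus $T_K$. The map is
$$X=\Gr_\lambda\subset\Omega K\longrightarrow LK\longrightarrow LK/T_K=\Fl_G.$$
The component containing its image is identified with $\cF$ by left multiplication by an element $\tau$ of length zero, and $\oPi_{u,w}$ has the label $f$ given by $\tau f=ut_\lambda w^{-1}$. If $\tau f\notin Wt_\lambda W$, then $\tau f\not\leq t_\mu$ for all $\mu\in W\lambda$, as $\Gr_\lambda$ is closed. So the pullback of $\zeta^f$ vanishes by localization. Finally, the identity in \cite{FGSX} is equivariant. Its denominators are products of factors $1+\chi$ with $\chi$ a character, so the equivariant parameters can be set to zero.
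\end{Rmk}

The terms of lowest degree in Theorem \ref{thm:FGSX} give $q(\xi^f)=[\Pi_f]$, a result of \cite{KLS-Posi,HL}. In particular, $q$ preserves $\leq$. The dense stratum is $\oPi_{\id}$.

\begin{Lemma}\label{lem:mi}
We have $q(\omega_i)=m_ih$, where the $m_i$ are the dual Kac labels. Thus $m_i=1$ for all $i$ in types $A$ and $C$. In type $D$, four of the $m_i$ equal $1$ and the other $n-3$ equal $2$.
\end{Lemma}

\begin{proof}
Let $0\in I$ be the affine node. The class $\omega_i-m_i\omega_0$ corresponds to a weight of level zero. So a positive multiple of it is the first Chern class of a line bundle associated with the $T_K$-bundle $LK\to LK/T_K$. The map in Remark \ref{rmk:translate} factors through $LK$, whence $q(\omega_i)=m_iq(\omega_0)$.

Since $c_{s_i}=[Y_{s_i}]+[Y_{\id}]$, we have $\zeta_1=-\rho$. By Lemma \ref{lem:parity}, the class $c(TX)q(\zeta)$ vanishes in degree one, that is, $q(\rho)=c_1(X)$. Both $\sum_im_i$ and the Fano index of $X$ are equal to $n$, $n+1$ and $2n-2$ in the three cases. Hence $q(\omega_0)=h$.
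\end{proof}

\section{Estimates on the affine flag variety}\label{sec:affine}

In this section, we bound the classes $c_g$ and $\zeta$ by powers of $\rho$, and prove the locality property.

\subsection{Bott--Samelson varieties}
Let $g\in\Wa$ have proper support $J$, and fix a reduced word $g=s_{i_1}\cdots s_{i_m}$. The Bott--Samelson variety $Z$ \cite{Demazure} parametrizes the sequences $(F_0,F_1,\ldots,F_m)$ in $\cF_J$ such that $F_0$ is the base point, and $F_{b-1}$ and $F_b$ lie on a common line of type $i_b$ for each $b$. It is a tower of $\mathbb{P}^1$-bundles, with sections $D_b=\{F_b=F_{b-1}\}$. The divisor $D=\sum_bD_b$ has simple normal crossings, and $F_m$ maps $Z\setminus D$ isomorphically onto $\mathring{Y}_g$. These resolutions were used to compute CSM classes by Aluffi and Mihalcea \cite{AM}.

We identify $H^2(\cF_J)$ with the space of weights, so that the $\omega_i$ with $i\in J$ are the fundamental weights. The relative tangent bundle of the $b$-th step has class $F_b^*\alpha_{i_b}$, and for any weight $\mu$,
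\begin{equation}\label{eq:step}
F_b^*\mu=F_{b-1}^*(s_{i_b}\mu)+\langle\mu,\alpha_{i_b}^\vee\rangle D_b.
\end{equation}
Indeed, the two sides have the same degree on the fibers and the same restriction to the section. The bundle $T_Z(-\log D)$ is filtered by the relative logarithmic tangent bundles of the steps. By \eqref{eq:step}, their classes are
$$\eta_b=F_b^*\alpha_{i_b}-D_b=F_b^*\omega_{i_b}-F_{b-1}^*\omega_{i_b}.$$
So \eqref{eq:log} gives
\begin{equation}\label{eq:BS}
c_g=(F_m)_*\Big(\prod_{b=1}^m(1+\eta_b)\cap[Z]\Big).
\end{equation}

The proof of the next lemma uses the standard monotonicity of intersection numbers of nef classes, as in the bounds for Chern numbers in \cite{DPS}.

\begin{Lemma}\label{lem:BS}
Let $\ell(g)=m\leq N$, and let $\varphi\in\cH$ be homogeneous of degree $m-t$, where $0\leq t\leq m$. Then
$$|\langle\varphi,c_g\rangle|\leq\frac{(4m)^t}{t!}\,\big\langle|\varphi|\,\rho^t,[Y_g]\big\rangle.$$
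\end{Lemma}

\begin{proof}
We may assume that $\varphi=\xi^f$. Iterating \eqref{eq:step}, we get
$$F_b^*\mu=\sum_{a\leq b}\langle\mu,\beta_{a,b}^\vee\rangle D_a,\qquad\beta_{a,b}=s_{i_b}\cdots s_{i_{a+1}}\alpha_{i_a}.$$
The roots $\beta_{a,b}$ are positive because the word is reduced. In a classical root system, $\langle\omega_i,\beta^\vee\rangle\leq2$ and $\langle\rho,\beta^\vee\rangle\geq1$ for each positive root $\beta$. Put $H=2F_m^*\rho$. It follows that $H-F_b^*\omega_i$ is a nonnegative combination of $D_1,\ldots,D_m$ for all $b$ and $i$.

Let $\nu_1,\ldots,\nu_t$ be classes of the form $F_b^*\omega_i$. These classes and $H$ come from globally generated line bundles, and
$$H^t-\nu_1\cdots\nu_t=\sum_{a=1}^t\nu_1\cdots\nu_{a-1}(H-\nu_a)H^{t-a}.$$
Applying \eqref{eq:Kleiman} on $Z$ and on the divisors $D_1,\ldots,D_m$, we find
$$0\leq\int_ZF_m^*\xi^f\cdot\nu_1\cdots\nu_t\leq\int_ZF_m^*\xi^f\cdot H^t=2^t\langle\xi^f\rho^t,[Y_g]\rangle.$$
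The component of degree $t$ of $\prod_b(1+\eta_b)$ is a signed sum of $2^t\binom mt\leq(2m)^t/t!$ such products. Now use \eqref{eq:BS}.
\end{proof}

\begin{Lemma}\label{lem:zeta}
We have $(\log\zeta)_2=\frac12\sum_{i\in I}\omega_i^2$. For $1\leq d\leq N$,
$$|\zeta_d|\leq(8d\rho)^d\qquad\text{and}\qquad|(\log\zeta)_d|\leq(16d\rho)^d.$$
\end{Lemma}

\begin{proof}
If $\ell(g)\leq2$, the letters of $g$ are distinct, and \eqref{eq:BS} reads $c_g=\prod_{i\in I}(1+\omega_i)\cap[Y_g]$. Hence $\zeta$ agrees with $\prod_{i\in I}(1+\omega_i)^{-1}$ up to degree two. This proves the first statement.

We bound $\zeta_d$ by induction on $d$. Let $\ell(g)=d$. As $\langle\zeta,c_g\rangle=0$, Lemma \ref{lem:BS} gives
$$|\langle\zeta_d,[Y_g]\rangle|\leq\sum_{t=1}^d|\langle\zeta_{d-t},c_g\rangle|\leq\sum_{t=1}^d\frac{(4d)^t}{t!}(8d)^{d-t}\langle\rho^d,[Y_g]\rangle\leq(8d)^d\langle\rho^d,[Y_g]\rangle,$$
since $e^{1/2}-1<1$. The last bound follows by expanding the logarithm, as $d$ has $2^{d-1}$ compositions.
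\end{proof}

\subsection{Locality}
For $f,g\in\Wa$, define
$$\gamma(f,g)=\langle\xi^f\zeta,c_g\rangle.$$
Then $\gamma(f,f)=1$, and $\gamma(f,g)=0$ unless $f\leq g$. We say that $g$ is \emph{attached} to $f$ if $f\leq g$ and every connected component of $\supp(g)$ meets $\supp(f)$.

\begin{Lemma}\label{lem:local}
Let $\ell(g)\leq N$.
\begin{enumerate}
\item If $\supp(g)$ has at least two connected components, then $\langle\log\zeta,[Y_g]\rangle=0$.
\item If $g$ is not attached to $f$, then $\gamma(f,g)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\supp(g)=J'\sqcup J''$, with no edge between $J'$ and $J''$, and write $g=g'g''$ accordingly. Then $\cF_{\supp(g)}=\cF_{J'}\times\cF_{J''}$, and the Schubert cells and their CSM classes are products. Let $\zeta'$ and $\zeta''$ be the restrictions of $\zeta$ to the two factors. The restriction of $\zeta$ to the product is $\zeta'\otimes\zeta''$, since the two classes have the same pairings with the CSM basis.

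(1) Take $J'$ and $J''$ nonempty. Then $\log\zeta$ restricts to $\log\zeta'\otimes1+1\otimes\log\zeta''$. This pairs to zero with $[Y_{g'}]\times[Y_{g''}]$, because both factors have positive dimension.

(2) We may assume that $f\leq g$. Let $J'$ be a component of $\supp(g)$ that is disjoint from $\supp(f)$. Then $\xi^f$ is pulled back from $\cF_{J''}$. So $\gamma(f,g)$ has the factor $\langle\zeta',c_{g'}\rangle$, which vanishes since $g'\neq\id$.
\end{proof}

\section{A recursion for Chern classes}\label{sec:rec}

In this section, we express the CSM class of a stratum through the class of the dense stratum and the classes of smaller strata. We then bound the contribution of the latter.

\begin{Prop}\label{prop:rec}
For $f\in\Wa$, we have
$$\CSM(\oPi_f)=[\Pi_f]\cdot\CSM(\oPi_{\id})-\sum_{g>f}\gamma(f,g)\,\CSM(\oPi_g).$$
\end{Prop}

\begin{proof}
By the definition of the classes $\zeta^g$, we have $\xi^f\zeta=\sum_{g\geq f}\gamma(f,g)\zeta^g$. Apply $q$, use Theorem \ref{thm:FGSX}, and multiply by $c(TX)$.
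\end{proof}

The point of the next bound is that it does not involve $n$ or $r$.

\begin{Prop}\label{prop:error}
Let $p\geq1$ and $\ell(f)+p\leq N$. Then
$$\sum_{\ell(g)=\ell(f)+p}|\gamma(f,g)|\,[\Pi_g]\ \leq\ (400N^2)^p\,h^p\,[\Pi_f].$$
\end{Prop}

\begin{proof}
Throughout the proof, $g$ has length $\ell(f)+p$. Put
$$d_g=\langle\xi^f\rho^p,[Y_g]\rangle\geq0,\qquad M_+=\max(p,N/p),\qquad M_-=\min(p,N/p),$$
so that $M_+M_-=N$. By Lemmas \ref{lem:BS} and \ref{lem:zeta},
\begin{equation}\label{eq:gamma}
|\gamma(f,g)|\leq d_g\sum_{t=0}^p(8p)^{p-t}\frac{(4N)^t}{t!}\leq d_g\,(8M_+)^p\sum_{t=0}^p\frac{p^t}{t!}\leq(8eM_+)^p\,d_g.
\end{equation}

Let $J\subset I$. If $\supp(g)\subset J$, then $d_g$ is also the coefficient of $\xi^g$ in $\xi^f\rho_J^p$. All coefficients of this product are nonnegative. Applying $q$ and Lemma \ref{lem:mi}, we obtain
\begin{equation}\label{eq:J}
\sum_{\supp(g)\subset J}d_g\,[\Pi_g]\leq(2|J|)^p\,h^p\,[\Pi_f].
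\end{equation}

Now let $g$ be attached to $f$. A reduced word of $g$ contains a reduced word of $f$. So $\supp(g)$ contains $\supp(f)$ and at most $p$ further nodes. We use \eqref{eq:J} in two ways.

First, $\supp(g)$ lies in the set of nodes at distance at most $p$ from $\supp(f)$. This set does not depend on $g$, and has at most $5pN$ elements.

Second, we count the possible sets $\supp(g)$. Fix a total order on $I$. Starting from $\supp(f)$, repeatedly test the first untested node outside the current set and adjacent to it, and add this node if it lies in $\supp(g)$. As $g$ is attached to $f$, the process ends with $\supp(g)$. There are at most $3N$ tests, of which at most $p$ succeed, and the positions of the successful tests determine $\supp(g)$. Thus there are at most $\sum_{t\leq p}\binom{3N}{t}\leq(3eN/p)^p$ possible supports, each of size at most $N$.

These two arguments give the constants $(10pN)^p$ and $(6eN^2/p)^p$, respectively. Hence
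$$\sum_{g\text{ attached to }f}d_g\,[\Pi_g]\leq(17NM_-)^p\,h^p\,[\Pi_f].$$
We conclude by \eqref{eq:gamma} and Lemma \ref{lem:local}(2), since $8e\cdot17<400$.
\end{proof}

\section{Chern class of the dense stratum}\label{sec:dense}

In this section, we show that $\CSM(\oPi_{\id})$ is close to $\exp(Q)$ in degrees at most $N$. Put
\begin{equation}\label{eq:Lambda}
\Lambda=\log\CSM(\oPi_{\id})=\log c(TX)+q(\log\zeta).
\end{equation}
By Lemma \ref{lem:parity}, $\Lambda_d=0$ for odd $d$.

\subsection{The term of degree two}
Let $\mathcal{S}$ be the tautological bundle of $X$. Let $x_1,x_2,\ldots$ be the Chern roots of $\mathcal{S}^*$, and put $\mathsf{p}_t=\sum_ix_i^t$, so that $\mathsf{p}_0$ is the rank of $\mathcal{S}$. We have $\mathsf{p}_1=h$ in types $A$ and $C$, and $\mathsf{p}_1=2h$ in type $D$. In $K$-theory, $TX$ equals $\mathcal{S}^*\otimes(\mathbb{C}^n-\mathcal{S})$, $\Sym^2\mathcal{S}^*$ and $\bigwedge^2\mathcal{S}^*$ in the three cases. So $(\log c(TX))_d=(-1)^{d-1}\mathsf{P}_d/d$, where
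\begin{equation}\label{eq:Pd}
\mathsf{P}_d=\begin{cases}
n\,\mathsf{p}_d-\sum_{t=0}^d(-1)^t\binom dt\mathsf{p}_t\mathsf{p}_{d-t}&\text{for }\Gr(k,n),\\[1ex]
\frac12\sum_{t=0}^d\binom dt\mathsf{p}_t\mathsf{p}_{d-t}+2^{d-1}\mathsf{p}_d&\text{for }\LG(n,2n),\\[1ex]
\frac12\sum_{t=0}^d\binom dt\mathsf{p}_t\mathsf{p}_{d-t}-2^{d-1}\mathsf{p}_d&\text{for }\OG(n,2n).
\end{cases}
\end{equation}

\begin{Lemma}\label{lem:Q}
We have $\Lambda_2=Q$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{lem:mi} and \ref{lem:zeta}, $2\Lambda_2=\big(\sum_im_i^2\big)h^2-\mathsf{P}_2$. For $\Gr(k,n)$, this equals $(n-2)h^2-(n-2k)\mathsf{p}_2$, where $h^2=\sigma_2+\sigma_{1,1}$ and $\mathsf{p}_2=\sigma_2-\sigma_{1,1}$.

In the other two cases, $c(\mathcal{S})c(\mathcal{S}^*)=1$ gives $\mathsf{p}_2=0$ and $\mathsf{P}_2=\mathsf{p}_1^2$. So $2\Lambda_2$ equals $(n+1)h^2-h^2$ in type $C$, and $(4n-8)h^2-4h^2$ in type $D$. In each case the result is $2Q$.
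\end{proof}

\subsection{The higher terms}

\begin{Lemma}\label{lem:higher}
For even $d$ with $4\leq d\leq N$, we have $|\Lambda_d|\leq(400d^2)^d\,Q\,h^{d-2}$.
\end{Lemma}

\begin{proof}
Let $J(i)\subset I$ be the ball of radius $d$ around $i$. A connected set of at most $d$ nodes lies in one of these balls. So Lemma \ref{lem:zeta} and Lemma \ref{lem:local}(1) give
$$|(\log\zeta)_d|\leq\sum_{i\in I}\big(16d\,\rho_{J(i)}\big)^d.$$
Since $|J(i)|\leq5d$ and $|I|\leq2n$, we get $|q(\log\zeta)_d|\leq2n(160d^2h)^d$.

For $t\geq1$, the symmetric functions $\mathsf{p}_1^t\pm\mathsf{p}_t$ are Schur positive. By \eqref{eq:Kleiman}, Schur polynomials in the $x_i$ have nonnegative Schubert coefficients on $X$. Hence $|\mathsf{p}_t|\leq\mathsf{p}_1^t$, and \eqref{eq:Pd} gives $|\mathsf{P}_d|\leq n(4h)^d$. As $d\geq4$, it follows from \eqref{eq:Lambda} that
\begin{equation}\label{eq:crude}
|\Lambda_d|\leq(200d^2)^d\,n\,h^d.
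\end{equation}
In types $C$ and $D$ we have $nh^2\leq2Q$, and the lemma follows.

Now let $X=\Gr(k,n)$. Here $k$ may be much smaller than $n$, so we compare the coefficients of each $\sigma_\lambda$ with $|\lambda|=d$ separately.

Suppose that $\lambda$ has at least two rows. The coefficient of $\sigma_\lambda$ in $h^d$ counts the standard tableaux of shape $\lambda$. Its coefficient in $\sigma_{1,1}h^{d-2}$ counts those with $2$ in the box $(2,1)$. Given a standard tableau with $b$ in that box, replace $b$ by $2$ and increase each of the entries $2,\ldots,b-1$ by one. The result is standard, and together with $b$ it determines the original tableau. So the first count is at most $d$ times the second. Moreover, $Q\geq\frac n3\sigma_{1,1}$. Hence the coefficient of $\sigma_\lambda$ in $nh^d$ is at most $3d\leq2^d$ times its coefficient in $Qh^{d-2}$, and \eqref{eq:crude} gives the bound.

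It remains to treat $\lambda=(d)$. The coefficient of $\sigma_d$ in a symmetric power series is the coefficient of $z^d$ after setting $(x_1,\ldots,x_k)=(z,0,\ldots,0)$. By \cite[Theorem 7.7 and Section 7.3]{FGSX}, the class $\SSM(\oPi_{\id})$ is represented by the symmetric series
$$\prod_{i=1}^k(1+x_i)^{-n}\sum_{\Delta}\prod_{i=1}^kx_i^{\#\{\text{crosses of $\Delta$ in one period of row }i\}}.$$
The sum runs over the $n$-periodic tilings $\Delta$ of $k$ rows by bumps and crosses in which every pipe moves $k$ columns to the right. If the crosses occur in one row only, then a pipe passing vertically through a cross moves only $k-1$ columns. So only the tiling without crosses survives the substitution, and the series becomes $(1+z)^{-n}$. On the other hand,
$$c(TX)=\prod_i(1+x_i)^n\prod_{i\neq i'}(1+x_i-x_{i'})^{-1}$$
becomes $(1+z)^n(1-z^2)^{1-k}$. Therefore the coefficient of $\sigma_d$ in $\Lambda_d$ is $2(k-1)/d$. Its coefficient in $Qh^{d-2}$ is $k-1$, so the bound holds here too.
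\end{proof}

\begin{Th}\label{thm:dense}
Assume that $\varepsilon=10^{15}N^5/r\leq\frac12$. Then, for $0\leq2j\leq N$,
$$\Big|\CSM(\oPi_{\id})_{2j}-\frac{Q^j}{j!}\Big|\leq\frac\varepsilon2\cdot\frac{Q^j}{j!}.$$
\end{Th}

\begin{proof}
By Lemma \ref{lem:higher} and \eqref{eq:Qh}, for $2\leq a\leq j$ we have
$$|\Lambda_{2a}|\leq\delta_aQ^a,\qquad\delta_a=(1600a^2)^{2a}(2/r)^{a-1}.$$
Write $\exp\big(\sum_{a=2}^j\delta_az^a\big)=\sum_{b\geq0}E_bz^b$. By Lemma \ref{lem:Q}, the class $\CSM(\oPi_{\id})$ is the product of $\exp(Q)$ and $\exp\big(\sum_{a\geq2}\Lambda_{2a}\big)$. Using $1/(j-b)!\leq j^b/j!$, we get
$$\Big|\CSM(\oPi_{\id})_{2j}-\frac{Q^j}{j!}\Big|\leq\sum_{b=1}^j\frac{E_b\,Q^j}{(j-b)!}\leq\Big(\exp\Big(\sum_{a=2}^j\delta_aj^a\Big)-1\Big)\frac{Q^j}{j!}.$$

Put $C=r/N^5=10^{15}/\varepsilon$. Since $a\leq j\leq N/2$,
$$\delta_aj^a\leq\tfrac12\,1600^{2a}\,C^{1-a}\,a^{4a}N^{5-4a}\leq\tfrac12\,a^5\,1600^{2a}\,C^{1-a}.$$
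The last expression is less than $0.11\,\varepsilon$ for $a=2$, and it is multiplied by less than $10^{-7}$ when $a$ increases by one. Thus $\sum_a\delta_aj^a\leq\varepsilon/5$. The theorem follows, as $e^{\varepsilon/5}-1\leq\varepsilon/2$.
\end{proof}

\section{Positivity of Chern classes}\label{sec:proof}

We now put the estimate for the dense stratum into the recursion.

\begin{Th}\label{thm:main}
Assume that $\varepsilon=10^{15}N^5/r\leq\frac12$. For $f\in\Wa$ and $j\geq0$ with $\ell(f)+2j\leq N$, we have
$$\Big|\CSM(\oPi_f)_{\ell(f)+2j}-[\Pi_f]\,\frac{Q^j}{j!}\Big|\leq\varepsilon\,[\Pi_f]\,\frac{Q^j}{j!}.$$
\end{Th}

\begin{proof}
We argue by induction on $j$, for all $f$ at once. For $j=0$, the left-hand side is zero. Let $j\geq1$ and $d=\ell(f)+2j$. By Proposition \ref{prop:rec} and Lemma \ref{lem:parity},
$$\CSM(\oPi_f)_d=[\Pi_f]\,\CSM(\oPi_{\id})_{2j}-R,\qquad R=\sum_{a=1}^j\ \sum_{\ell(g)=\ell(f)+2a}\gamma(f,g)\,\CSM(\oPi_g)_d.$$
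By Theorem \ref{thm:dense}, the first term differs from $[\Pi_f]Q^j/j!$ by at most $\frac\varepsilon2[\Pi_f]Q^j/j!$.

To bound $R$, we apply in turn the induction hypothesis, Proposition \ref{prop:error} and \eqref{eq:Qh}:
\begin{align*}
|R|&\leq\frac32\sum_{a=1}^j\ \sum_{\ell(g)=\ell(f)+2a}|\gamma(f,g)|\,[\Pi_g]\,\frac{Q^{j-a}}{(j-a)!}\\
&\leq\frac32\sum_{a=1}^j(400N^2)^{2a}\,h^{2a}\,[\Pi_f]\,\frac{Q^{j-a}}{(j-a)!}\\
&\leq\frac32\sum_{a=1}^j\Big(\frac{400^2N^4\cdot2j}{r}\Big)^a\,[\Pi_f]\,\frac{Q^j}{j!}.
\end{align*}
Since $2j\leq N$, the number in parentheses is less than $10^{-9}\varepsilon$. Hence $|R|\leq\frac\varepsilon2[\Pi_f]Q^j/j!$, which completes the induction.
\end{proof}

\begin{Coro}\label{coro:support}
Assume that $r\geq2\cdot10^{15}N^5$. Let $\oPi$ be a stratum of codimension $\ell$, and $\sigma$ a Schubert class of degree $d\leq N$. Then the coefficient of $\sigma$ in $\CSM(\oPi)$ is nonnegative. It is positive if and only if $d-\ell$ is even and nonnegative, and $\sigma$ occurs in $[\Pi]\,h^{d-\ell}$.
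\end{Coro}

\begin{proof}
By \eqref{eq:Qh}, the same Schubert classes occur in $[\Pi]Q^j$ and in $[\Pi]h^{2j}$. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:parity}.
\end{proof}

By additivity, the nonnegativity extends to every union of strata. This includes the closed projected Richardson varieties, and the intersections of opposite Schubert cells in $X$.

\begin{Coro}\label{coro:Kumar}
Assume that $r\geq2\cdot10^{15}N^5$. Then $c_{u,w}^v\geq0$ for all $u,w\in W$ and all $v\in W^P$ with $\ell(v)\geq\dim X-N$.
\end{Coro}

\begin{proof}
The classes $\pi_*[X_v]$ with $v\in W^P$ form the Schubert basis of $H_*(X)$, and $\pi_*[X_v]=0$ for $v\notin W^P$. So $c_{u,w}^v$ is a Schubert coefficient of $\pi_*\CSM(\mathring{R}_{u,w})$ in degree $\dim X-\ell(v)\leq N$.

By \cite[Lemma 3.10]{FGSX}, the pushforward under $\pi$ of the characteristic function of $\mathring{R}_{u,w}$ is unchanged when $(u,w)$ is replaced by $(uz,wz)$ with $z\in W_P$. Choose $z$ with $wz\in W^P$. Then $\pi_*\CSM(\mathring{R}_{u,w})$ equals $\CSM(\oPi_{uz,wz})$ if $uz\leq wz$, and is zero otherwise. We conclude by Corollary \ref{coro:support}.
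\end{proof}

\begin{Eg}
Let $X=\Gr(k,n)$ and $f=s_i$, so that $\Pi_f$ is a positroid divisor. A computation with \eqref{eq:BS} shows that the only $g$ of length three with $\gamma(f,g)\neq0$ are $s_is_{i-1}s_i$ and $s_is_{i+1}s_i$. For both of them, $\gamma(f,g)=1$ and $[\Pi_g]=\sigma_{2,1}$. So Proposition \ref{prop:rec} gives
$$\CSM(\oPi_{s_i})_3=hQ-2\sigma_{2,1}=(k-1)\sigma_3+(n-4)\sigma_{2,1}+(n-k-1)\sigma_{1,1,1}.$$
The correction to the main term $hQ$ is negative, and does not depend on $k$ or $n$.
\end{Eg}

\end{document}
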